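\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{itheorem}{Informal Theorem}

\title{Short Proofs for Myopic Block Packing\\ and Multidimensional EIP-1559}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Eliezer and Nisan showed that packing each block of a blockchain to within a factor $\lambda$ of that block's own optimum yields a $\lambda/(1+\lambda)$ fraction of the offline optimal welfare. Their theorem allows any number of resources, quasi-patient bidders, and integral or fractional allocations. We first prove it, in this generality, by one paragraph that needs no calculation: the offline solution is erased step by step as the algorithm runs. Second, we show that their welfare theorem for multidimensional EIP-1559 follows from the same paragraph and one convexity inequality. This replaces their analysis of the level sets of the prices and slightly improves their constants.
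\end{abstract}

\section{Introduction}

\subsection{Background: Blockchains}

A blockchain executes transactions in a sequence of blocks, each with a limited supply of several resources. Transactions that do not fit wait for a later block and may lose value while they wait. A natural policy is to ignore the future and make the current block as valuable as possible. Ben Eliezer and Nisan~\cite{BEN26}, answering a question of Babaioff and Nisan~\cite{BN25}, proved that this policy secures a constant fraction of the optimal welfare. They also proved such a guarantee when Ethereum's fee mechanism, EIP-1559, restricts the transactions that a block may contain.

This paper gives simpler proofs of both results. The first part treats the main theorem of~\cite{BEN26}, on myopic packing. The second derives their EIP-1559 theorem from the same argument. Neither part relies on a result from the literature.

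\subsection{Online Block Packing}

\subsubsection{The Model}

We use the model of~\cite{BEN26}. There are $m$ resources, with per-block capacities $B_1,\dots,B_m>0$, and finitely many transactions arrive at each time $t=1,2,\dots$. Transaction $i$ arrives at time $a_i$, uses $w_{ij}\ge0$ of resource $j$, and is worth $v_i^t=v_i(1-\rho_i)^{t-a_i}$ in block $t\ge a_i$, where $v_i\ge0$ and $\rho_i\in[0,1]$. Our proofs use only that $v_i^t$ is nonnegative and does not increase with $t$, so they cover deadlines as well.

An \emph{allocation} $x$ places an amount $x_i^t\ge0$ of transaction $i$ in block $t$, with $x_i^t=0$ for $t<a_i$ and $\sum_t x_i^t\le1$. It is \emph{integral} if all amounts are $0$ or $1$, and \emph{feasible} if $\sum_i w_{ij}x_i^t\le B_j$ for all $j$ and $t$. Its social welfare up to horizon $T$ is
\[
SW_{[1:T]}(x)=\sum_{t=1}^T\sum_i x_i^tv_i^t .
\]
Throughout, $x$ is the algorithm's allocation and $ALG^t=\sum_i x_i^tv_i^t$ is the value of its block $t$.

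\begin{definition}
A \emph{candidate} at time $t$ is a block that respects the capacities $B_j$, uses only transactions that have arrived by time $t$, and contains no more of any transaction $i$ than the amount $1-\sum_{s<t}x_i^s$ that $x$ has left. The largest value at time $t$ of a candidate is denoted by $OPT^{*t}$, and that of an integral candidate by $OPT^t$.
\end{definition}

\subsubsection{Myopic Algorithms for Block Packing}

The main theorem of~\cite{BEN26} turns a guarantee for single blocks into a guarantee for the whole chain.

\begin{itheorem}[see Theorem~\ref{thm:myopic}]
An algorithm that always obtains a $\lambda$ fraction of the value of the best candidate obtains a $\frac{\lambda}{1+\lambda}$ fraction of the offline optimum, in both the integral and the fractional setting.
\end{itheorem}

The proof in~\cite{BEN26} is the only earlier proof of the full statement that we know. It rescales the offline solution by the algorithm's cumulative allocations, checks that the rescaled blocks are candidates, and bounds what the rescaling removed by a separate lemma on double sums. We instead erase the offline solution as the algorithm runs, in such a way that its next block is always a candidate. No rescaling or double sum is needed, and each step is paid for by the current block alone.

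The underlying idea is classical: an item of the optimum is either still available to a greedy algorithm or was already taken by it. For integral allocations without discounting, the theorem is Lemma~A.1 of Chekuri and Gamzu~\cite{CG09}. The integral case with discounting follows from the analysis of the locally greedy algorithm~\cite{FNW78,GS07}, once welfare is encoded as a submodular function. Editing the optimum after each step is also a known technique. The closest precedents are the inductive analysis of greedy allocation by Lehmann, Lehmann and Nisan~\cite{LLN06}, the local-ratio argument of~\cite{CKR06}, and the modification of the adversary's buffer in packet scheduling~\cite{LSS05,J11}.

In the integral, undiscounted special case the classical proof is about as short as ours. What we gain is a proof that stays this short with fractions and discounting, and that assumes nothing about the algorithm, so that it applies unchanged to EIP-1559.

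\subsection{EIP-1559}

\subsubsection{The Multidimensional Protocol}

In the multidimensional form of EIP-1559~\cite{1559} studied in~\cite{BEN26}, resource $j$ has a price $p_j^t$, which starts at $p_j^1=p_1>p_{\min}>0$. A transaction is \emph{valid} at time $t$ if it has arrived, is unscheduled, and is worth at least its fee: $v_i^t\ge\sum_j w_{ij}p_j^t$. A block builder chooses a set of valid transactions whose usage $B_j^t=\sum_i w_{ij}x_i^t$ is at most $c_jB_j$ for each $j$, where $c_j\ge1$. The prices then become
\begin{equation}\label{eq:update}
p_j^{t+1}=\max\left\{p_j^t\,e^{\eta(B_j^t/B_j-1)},\ p_{\min}\right\},
\end{equation}
where $\eta>0$. We write $c=\max_j c_j$. The builder is \emph{myopically-$\lambda$-optimal}, for $0<\lambda\le1$, if $ALG^t$ is always at least $\lambda$ times the value of every set of valid transactions that fits within the capacities $B_j$.

\subsubsection{Welfare with Myopic Builders}

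\begin{restatable}{theorem}{EIPTheorem}\label{thm:eip}
Let $x$ be produced by EIP-1559 with a myopically-$\lambda$-optimal builder, and put
\[
\kappa=\frac{e^{\eta c}-1}{c\,(e^{\eta}-1)},\qquad D=\frac{p_1-p_{\min}}{1-e^{-\eta}} .
\]
For every input, horizon $T$, and feasible integral allocation $y$,
\[
SW_{[1:T]}(x)\ge\frac{\lambda}{1+\lambda+\lambda\kappa}\left(SW_{[1:T]}(y)-\sum_{j=1}^m B_j\,(D+p_{\min}T)\right).
\]
The bound remains true with $\kappa$ replaced by $e^{\eta(c-1)}$ and $D$ by $p_1\tau$, where $\tau=1+\ln(p_1/p_{\min})/\eta$.
\end{restatable}

The last sentence, for fully patient bidders, is Theorem~1 of~\cite{BEN26}. For $\lambda=1$, $c=2$ and $\eta=1/8$, the ratio improves from about $0.319$ to about $0.326$.

The work in this theorem lies in comparing the posted prices with the fees actually collected. In~\cite{BEN26} this takes two lemmas. They fix a price threshold, split time into the intervals spent above it, distinguish two cases according to the initial price, and integrate over thresholds. We observe instead that the next price is at most a weighted average of the current price and a term proportional to the fees just collected, plus the floor. Summing this inequality over time is all that is needed.

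Bounding an exponential by its chord is a standard step in the analysis of multiplicative weights~\cite{FS97}, and charging exponential prices to the algorithm's gain is standard in online packing~\cite{AAP93}. For EIP-1559, Angeris et al.~\cite{ADM24} use online convex optimization to compete with fixed prices, and Berger et al.~\cite{BFF26} find the usage pattern that minimizes fees for a given total usage. Both address different benchmarks from ours.

\subsubsection{Summary of Results and Paper Organization}

Table~\ref{tab:summary} compares the proofs. The saving is largest in its last row, since the original proof of the myopic theorem was already short.

\begin{table}[htbp]
\caption{What each proof uses}\label{tab:summary}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{3.3cm}p{6.3cm}p{4.7cm}@{}}
\toprule
\textbf{Step} & \textbf{In \cite{BEN26}} & \textbf{Here}\\
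\midrule
Myopic packing & Rescaled optimum, double-sum lemma, two global inequalities & Erasing the optimum (Lemma~\ref{lem:erase})\\
EIP-1559: allocation & A second charging argument & Lemma~\ref{lem:erase} again\\
EIP-1559: prices & Level sets, intervals, two cases, integration & One chord (Lemma~\ref{lem:prices})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of the Paper.}
Section~\ref{sec:packing} proves the myopic theorem and Section~\ref{sec:eip} proves the EIP-1559 theorem. We do not revisit the rounding algorithms or the lower bounds of~\cite{BEN26}.

\section{Myopic Block Packing}\label{sec:packing}

\begin{theorem}[{\cite[Theorem~2]{BEN26}}]\label{thm:myopic}
Let $0<\lambda\le1$. For every horizon $T$,
\[
SW_{[1:T]}(x)\ge\frac{\lambda}{1+\lambda}\,SW_{[1:T]}(y)
\]
in each of the following settings:
\begin{enumerate}
\item $x$ is integral, $ALG^t\ge\lambda\cdot OPT^t$ for all $t$, and $y$ is any feasible integral allocation;
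\item $x$ is integral or fractional, $ALG^t\ge\lambda\cdot OPT^{*t}$ for all $t$, and $y$ is any feasible fractional allocation.
\end{enumerate}
\end{theorem}

The theorem follows at once from an inequality that holds for every algorithm, even one that exceeds the capacities.

\begin{lemma}\label{lem:erase}
For every allocation $x$, feasible allocation $y$, and horizon $T$,
\[
SW_{[1:T]}(y)\le\sum_{t=1}^T\left(OPT^{*t}+ALG^t\right).
\]
If $x$ and $y$ are integral, the same holds with $OPT^t$ in place of $OPT^{*t}$.
\end{lemma}

\begin{proof}
Write down the first $T$ blocks of $y$. In step $t=1,\dots,T$:
\begin{enumerate}
\item[(a)] erase what remains of block $t$;
\item[(b)] for each $i$, erase an amount $x_i^t$ of transaction $i$ from the later blocks, or all of $i$ if less remains.
\end{enumerate}
Because of (b), $y$ never starts a step holding more of a transaction than $x$ has left. So the block erased in (a), being part of a block of the feasible allocation $y$, is a candidate and is worth at most $OPT^{*t}$. What is erased in (b) is part of what $x$ schedules at time $t$, placed later, so it is worth at most $ALG^t$. After step $T$ nothing remains, which proves the inequality. If $x$ and $y$ are integral, only whole transactions are erased, so the candidates are integral.\footnote{If only $y$ is integral, each candidate in this proof contains either none of a transaction or all that $x$ has left of it. A fractional algorithm that competes with integral allocations therefore needs to approximate only candidates of this form.}
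\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:myopic}]
In either setting, the $t$-th summand in Lemma~\ref{lem:erase} is at most $(1/\lambda+1)\,ALG^t$.
\end{proof}

\begin{remark}
Suppose that $\rho_i\ge1-\gamma$ for all $i$, where $0\le\gamma\le1$. Since (b) touches only later blocks, it erases value at most $\gamma\cdot ALG^t$, and the ratio becomes $\lambda/(1+\gamma\lambda)$. This is tight. Let two transactions, each filling a block, arrive at time $1$: one with $(v,\rho)=(\lambda,1-\gamma)$ and one with $(v,\rho)=(1,1)$. The algorithm may schedule the former first and earn $\lambda$ in total, while the opposite order earns $1+\gamma\lambda$. For $\lambda=1$ and one transaction per block, the ratio $1/(1+\gamma)$ is due to Gafni and Yaish~\cite{GY24}.
\end{remark}

\section{EIP-1559}\label{sec:eip}

\subsection{Prices Are Bounded by Welfare}

Let $P^t=\sum_j p_j^tB_j$ be the fee at time $t$ for a block that uses exactly the capacities $B_j$, and let $P_{\min}=p_{\min}\sum_jB_j$. Put $\beta=1-e^{-\eta}$, and let $\kappa$ and $D$ be as in Theorem~\ref{thm:eip}.

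\begin{lemma}\label{lem:prices}
For every builder, input, and horizon $T$,
\[
\sum_{t=1}^TP^t\le\kappa\cdot SW_{[1:T]}(x)+\sum_{j=1}^mB_j\,(D+p_{\min}T).
\]
\end{lemma}

\begin{proof}
The convex function $b\mapsto e^{\eta(b-1)}$ equals $1-\beta$ at $b=0$ and, by the choice of $\kappa$, equals $1-\beta+\beta\kappa c$ at $b=c$. Hence
\begin{equation}\label{eq:chord}
e^{\eta(b-1)}\le1-\beta+\beta\kappa b\qquad\text{for }0\le b\le c.
\end{equation}
Both terms of the maximum in \eqref{eq:update} are at most
\[
(1-\beta)\,p_j^t+\beta\left(\kappa\,p_j^tB_j^t/B_j+p_{\min}\right),
\]
the first by \eqref{eq:chord} and the second because $p_j^t\ge p_{\min}$. Multiply by $B_j$ and sum over $j$. Every scheduled transaction is worth at least its fee, so $\sum_jp_j^tB_j^t\le ALG^t$, and we obtain
\[
P^{t+1}\le(1-\beta)P^t+\beta\left(\kappa\,ALG^t+P_{\min}\right),
\quad\text{that is,}\quad
P^t\le\kappa\,ALG^t+P_{\min}+\frac{P^t-P^{t+1}}{\beta}.
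\]
Summing over $t$, the last terms telescope to $(P^1-P^{T+1})/\beta\le(P^1-P_{\min})/\beta=D\sum_jB_j$.
\end{proof}

\subsection{Welfare with Myopic Builders}

\EIPTheorem*

\begin{proof}
Consider a best integral candidate at time $t$. Its valid transactions are together worth at most $ALG^t/\lambda$. Each of the others is worth less than its fee, and these fees total at most $P^t$. Thus $OPT^t\le ALG^t/\lambda+P^t$, and Lemmas~\ref{lem:erase} and~\ref{lem:prices} give
\begin{equation}\label{eq:final}
SW_{[1:T]}(y)\le\left(1+\frac1\lambda+\kappa\right)SW_{[1:T]}(x)+\sum_{j=1}^mB_j\,(D+p_{\min}T).
\end{equation}
This is the claimed bound, rearranged.

For the last sentence of the theorem, note that \eqref{eq:final} stays true when $\kappa$ and $D$ are increased. Cauchy's mean value theorem, applied to $e^{cs}$ and $ce^s$ on $[0,\eta]$, gives $\kappa=e^{s(c-1)}$ for some $s\in(0,\eta)$, so $\kappa\le e^{\eta(c-1)}$. Also $1/\beta=1+1/(e^\eta-1)\le1+1/\eta$ and $p_1-p_{\min}\le p_1\ln(p_1/p_{\min})$, so $D\le p_1\tau$.
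\end{proof}

\begin{remark}
Ethereum's gas price is updated by the linear factor $1+\eta(b-1)$ in place of $e^{\eta(b-1)}$. For $0<\eta\le1$, this factor equals the right-hand side of \eqref{eq:chord} with $\beta=\eta$ and $\kappa=1$. The same proof then gives the ratio $\lambda/(1+2\lambda)$, with $D=(p_1-p_{\min})/\eta$.
\end{remark}

\end{document}
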